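\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Holomorphic planes and exact Lagrangians]{Holomorphic planes\\ and exact Lagrangians in ALE spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ritter's theorem that every closed exact
Lagrangian in an ALE space, or in an ADE plumbing, is a sphere. The
proof uses no Floer theory and no compactness theorem for punctured
curves.

The lines through the origin of $\C^2$ give rise to holomorphic planes
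of bounded area through every point of the ALE space. An elementary
inequality shows that a flat or hyperbolic exact Lagrangian would force
these planes to have arbitrarily large area.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{ALE space} is a complete, simply connected hyperk\"ahler
$4$-manifold with one end, asymptotic to $\C^2/\Gamma$ for a finite
subgroup $\Gamma\subset SU(2)$. Kronheimer
\cite{Kronheimer,Kronheimer2} classified these spaces. Each is
diffeomorphic to the minimal resolution of $\C^2/\Gamma$, whose
exceptional curves are spheres meeting according to an ADE Dynkin
diagram. In symplectic topology the same manifolds appear as Milnor
fibres of simple singularities and as plumbings of copies of $T^*S^2$.

A Lagrangian $L$ in an exact symplectic manifold $(M,d\theta)$ is
\emph{exact} if $\theta|_L$ is exact. If $M$ is simply connected, this
does not depend on the primitive $\theta$. Our Lagrangians are always
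embedded, closed and connected, but they need not be orientable.

Viterbo \cite{Viterbo} showed that $T^*S^2$ contains no exact tori, and
Ritter \cite{Ritter1} excluded unorientable exact Lagrangians there.
Ritter then settled all ADE types.

\begin{theorem*}[Ritter \cite{Ritter2}]
Let $M$ be an ALE space, and let $d\theta$ be a non-zero linear
combination of its three K\"ahler forms which is exact. Then every
exact Lagrangian in $(M,d\theta)$ is a sphere. The same holds in the
plumbing of copies of $T^*S^2$ along any ADE Dynkin diagram.
\end{theorem*}

The result is sharp: Keating \cite{Keating} found exact tori in the
Milnor fibres of all other isolated hypersurface singularities in three
variables.

Ritter's proof builds symplectic cohomology for non-exact forms,
identifies it with a twisted symplectic cohomology of the exact form,
proves that it vanishes, and applies a twisted version of Viterbo's
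transfer map. Later obstructions of this kind, such as those of
Seidel--Solomon \cite{SeidelSolomon} and Li \cite{Li}, also pass
through symplectic cohomology.

Here we work directly with one holomorphic curve. The first half of the
argument concerns any exact symplectic $4$-manifold, and is proved by
calculus (Proposition \ref{prop:area}).

\begin{theorem*}
Let $L$ be an exact Lagrangian surface of constant curvature $0$ or
$-1$. Suppose the almost complex structure has a standard cylindrical
neck of length $T$ around $L$. Then the area $A$ of a proper
holomorphic plane meeting $L$ satisfies $4A(A+1)\geq T$.
\end{theorem*}

The second half produces planes whose area is bounded independently of
$T$ (Proposition \ref{prop:planes}). We compactify the resolution to a
ruled surface, whose fibres come from the lines through $0\in\C^2$ and
meet the divisor at infinity once. For another almost complex structure
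the fibre through a given point may break. We show by Riemann--Roch
that each piece not lying at infinity still meets the divisor only
once, so it is a plane.

The holomorphic curve theory that we quote consists of two classical
facts about closed spheres in $4$-manifolds, stated in
\ref{sub:planes}. Orientable and unorientable Lagrangians are treated
together, and Kronheimer's work serves only to identify the symplectic
manifold.

Several of the ideas have a history. Stretching a rational curve along
a Lagrangian is the strategy of the Viterbo--Eliashberg theorem
\cite[Theorem 1.7.5]{EGH}. Geiges and Zehmisch \cite{GeigesZehmisch}
use the absence of contractible closed geodesics to exclude exact
Lagrangians in $\R^4$. The closest work is McLean's \cite{McLean},
where uniruledness by planes of bounded area is defined, is derived
from Gromov--Witten invariants of suitable compactifications, and is
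shown to pass to exact subdomains. Step 2 of Proposition
\ref{prop:area} is his argument, which rests on
\cite[Lemma 7.2]{AbouzaidSeidel}. Using the $d\alpha$-energy to detect
Reeb orbits is Hofer's idea \cite{Hofer}; we replace the limiting
argument by the inequality of Lemma \ref{lem:loop}. Rational
compactifications were used in the symplectic study of simple
singularities by Ohta and Ono \cite{OhtaOno}. Zhang \cite{Zhang}
controls broken fibres of irrational ruled surfaces by comparing two
almost complex structures, and affine rulings of symplectic divisor
complements are studied by Li and Ning \cite{LiNing}. Finally, playing
the complex structure of the resolution against the exact form is
already central in \cite{Ritter2}.

The paper is organized as follows. Section \ref{sec:local} proves the
area estimate. In Section \ref{sec:ALE} we compactify the ALE space,
construct the planes, and deduce Ritter's theorem.

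\section{Holomorphic planes near an exact Lagrangian}\label{sec:local}

\subsection{The cylindrical almost complex structure}\label{sub:J0}

Let $L$ be a closed surface with a metric of constant curvature $0$ or
$-1$. Identify $T^*L$ with $TL$, so that the canonical one-form is
$\lambda_0=\langle p,dq\rangle$. Let $Y$ be the unit tangent bundle.
Writing $p=e^sv$ with $|v|=1$ identifies $T^*L\setminus L$ with
$\R\times Y$, and
$$
\lambda_0=e^s\alpha,\qquad \alpha=\langle v,dq\rangle .
$$
A tangent vector to $Y$ at $(q,v)$ is a pair $(\dot q,\nabla v)$ with
$\nabla v\perp v$. The Reeb field is $\mathcal R=(v,0)$, and
$\ker\alpha$ consists of the pairs $(w,\eta)$ with $w,\eta\perp v$.
Define $J_0$ on $\R\times Y$ by
$$
J_0\partial_s=\mathcal R,\qquad J_0(w,\eta)=(\eta,-w).
$$
No orientation of $L$ is involved. The structure $J_0$ is
$d\lambda_0$-compatible. If $V$ is a tangent vector to $\R\times Y$
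whose component in $\ker\alpha\subset TY$ is $(w,\eta)$, then
\begin{equation}\label{eq:J0}
\alpha(V)=-ds(J_0V),\qquad d\alpha(V,J_0V)=|w|^2+|\eta|^2 .
\end{equation}

\subsection{Contractible loops are far from Reeb orbits}

Let $\gamma=(q,v)$ be a loop in $Y$ with $\alpha(\dot\gamma)>0$.
Parametrize it so that $\alpha(\dot\gamma)=1$. Its period is then
$a=\int_\gamma\alpha$, and $w=\dot q-v$ is orthogonal to $v$. The
failure of $\gamma$ to be a Reeb orbit is measured by
$$
E=E(\gamma)=\int_0^a\left(|w|^2+|\nabla_tv|^2\right)dt .
$$

\begin{lemma}\label{lem:loop}
If $q$ is contractible in $L$, then $E\geq \dfrac1{4(a+1)}$.
\end{lemma}

\begin{proof}
Lift $q$ to a loop in the Euclidean or hyperbolic plane, with metric
$g$. Let $r$ be the distance from $q(0)$ and put $h=r^2/2$. Then
$|\nabla h|=r$ and $\operatorname{Hess}h=g+Q$, where $Q=0$ in the flat
case and $Q=(r\coth r-1)(g-dr^2)$ in the hyperbolic case. In both cases
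$0\leq Q\leq rg$. Since $\langle v,\dot q\rangle=1$,
$$
\frac{d}{dt}\langle v,\nabla h\rangle
=\langle\nabla_tv,\nabla h\rangle+1+Q(v,v)+Q(v,w)
\geq 1-r\left(|\nabla_tv|+|w|\right).
$$
Along the loop, $r$ is at most half the length of $q$, so
$r\leq\frac12(a+\sqrt{aE})$ by Cauchy--Schwarz. Similarly
$\int_0^a(|\nabla_tv|+|w|)\,dt\leq2\sqrt{aE}$. Integrating around the
loop therefore gives
$$
a\leq(a+\sqrt{aE})\sqrt{aE},\qquad\text{that is,}\qquad
1\leq\sqrt{aE}+E .
$$
If $E<1/(4(a+1))$, the last sum is less than $\frac12+\frac14$.
\end{proof}

\subsection{The area estimate}

\begin{proposition}\label{prop:area}
Let $(X,d\lambda)$ be an exact symplectic $4$-manifold containing
$U=\{|p|\leq2\}\subset T^*L$, with $\lambda|_U=\lambda_0$. Let $T>0$,
and let $J$ be a $d\lambda$-compatible almost complex structure which
equals $J_0$ on the neck $\{e^{-T}\leq|p|\leq2\}$. If $u:\C\to X$ is a
proper $J$-holomorphic map which meets $L$ and has
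$\int u^*d\lambda\leq A$, then
$$T\leq4A(A+1).$$
\end{proposition}

\begin{proof}
On the preimage of the open neck put $f=\log|p|\circ u$. For a regular
value $s\in(-T,\log2)$ of $f$, the set $P_s=u^{-1}\{|p|\leq e^s\}$ is a
compact subsurface of $\C$. It is non-empty because $u$ meets $L$, so
$\partial P_s$ is a non-empty finite union of circles. By
\eqref{eq:J0},
$$
u^*\alpha=-df\circ i,\qquad u^*d\alpha\geq0 .
$$
The first identity shows that $u^*\alpha$ is pointwise positive along
$\partial P_s$, with its boundary orientation. Put
$a(s)=\int_{\partial P_s}u^*\alpha>0$. Fix a regular value
$s_1\in(0,\log 2)$, and let $s<s_1$ be another regular value.

\emph{Step 1: $a(s)\leq a(s_1)\leq A$.} By Stokes' theorem,
$$
a(s_1)-a(s)=\int_{\{s\leq f\leq s_1\}}u^*d\alpha\geq0,\qquad
a(s_1)=e^{-s_1}\int_{P_{s_1}}u^*d\lambda\leq A .
$$

\emph{Step 2: some circle of $\partial P_s$ projects to a contractible
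loop in $L$.} Take an innermost circle $c$ of $\partial P_s$, bounding
a disc $\Delta\subset\C$. The interior of $\Delta$ lies either in $P_s$
or in its complement. In the second case $\partial\Delta$ is $c$ with
the opposite orientation, and
$$
0\leq\int_\Delta u^*d\lambda=-e^s\int_cu^*\alpha<0,
$$
which is absurd. So $u(\Delta)\subset U$, and projecting $u|_\Delta$ to
$L$ contracts the loop. By Step 1 and Lemma \ref{lem:loop},
$E(u|_c)\geq1/(4(A+1))$.

\emph{Step 3: summing over the levels.} Where $df\neq0$, let
$\partial_t$ be the vector tangent to the level sets of $f$ with
$u^*\alpha(\partial_t)=1$. Evaluating on $(\partial_t,i\partial_t)$ and
using \eqref{eq:J0} gives
$$
u^*d\alpha=\left(|w|^2+|\nabla_tv|^2\right)df\wedge u^*\alpha .
$$
By Fubini's theorem, $\int_{\{s\leq f\leq s_1\}}u^*d\alpha$ is
therefore at least the integral, over the regular values in $[s,s_1]$,
of the sum of $E$ over the circles at that level. Almost every value is
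regular, so Steps 1 and 2 yield
$$
A\geq a(s_1)-a(s)\geq\frac{s_1-s}{4(A+1)} .
$$
Now let $s\to-T$.
\end{proof}

\section{ALE spaces}\label{sec:ALE}

\subsection{ALE spaces as resolutions}\label{sub:model}

Let $X_\Gamma$ be the minimal resolution of $\C^2/\Gamma$, with complex
structure $I$. It is simply connected, and $dx\wedge dy$ lifts to a
nowhere vanishing holomorphic two-form $\sigma$ on it. The exceptional
curves span $H_2(X_\Gamma)$ and $\sigma$ vanishes on them, so
$\re\sigma$ is an exact symplectic form. We fix a primitive $\theta$.
The complex dilations of $\C^2$ lift to $X_\Gamma$ and multiply
$\sigma$ by arbitrary non-zero constants, so constant factors in
$\sigma$ will not matter.

We recall Kronheimer's description of ALE spaces
\cite{Kronheimer,Kronheimer2}. Let $\mathfrak h$ be the real Cartan
algebra of the Dynkin diagram of $\Gamma$. There are hyperk\"ahler
quotients $M_\zeta$, for
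$\zeta=(\zeta_1,\zeta_2,\zeta_3)\in\mathfrak h^3$, with K\"ahler forms
$\omega_1,\omega_2,\omega_3$ and with $M_0=\C^2/\Gamma$. Call $\zeta$
\emph{generic} if no root vanishes on all three $\zeta_i$.
\begin{enumerate}
\item The ALE spaces are the $M_\zeta$ with $\zeta$ generic, and
$[\omega_i]=\zeta_i$ under an isomorphism
$H^2(M_\zeta;\R)\cong\mathfrak h$. Rotating the triple of K\"ahler
forms by $SO(3)$ amounts to rotating $\zeta$.
\item For generic $\zeta$, the natural map
$M_{(\zeta_1,\zeta_2,\zeta_3)}\to M_{(0,\zeta_2,\zeta_3)}$ is a minimal
resolution for the first complex structure. It preserves
$\omega_2+i\omega_3$, which on both sides is the reduction of the same
form on the same level set of the complex moment map.
\end{enumerate}

\begin{lemma}\label{lem:model}
An ALE space, equipped with a non-zero exact combination of its
K\"ahler forms, is symplectomorphic to $(X_\Gamma,\re\sigma)$.
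\end{lemma}

\begin{proof}
After rotating and scaling, the form is $\omega_2$, and so $\zeta_2=0$.
After a generic rotation about the second axis, no root vanishes on
$\zeta_3$. Then $M_{(0,0,\zeta_3)}$ is smooth, so the map in (2) is an
isomorphism preserving $\omega_2$. A quarter turn about the second axis
takes us to $M_{(\zeta_3,0,0)}$. By (2) this is $X_\Gamma$, with
$\omega_2+i\omega_3$ a constant multiple of $\sigma$.
\end{proof}

It will be enough to treat groups containing $-1$. Any other $\Gamma$
is cyclic of odd order $n$. The resolution $X_{\Z_n}$ is glued from $n$
copies of $\C^2$, with coordinates $(x_k,y_k)$, by the rule
$(x_{k+1},y_{k+1})=(x_k^2y_k,1/x_k)$. Up to a constant,
$\sigma=dx_k\wedge dy_k$. Adding one more chart embeds $X_{\Z_n}$
symplectically in $X_{\Z_{n+1}}$. Both are simply connected, so exact
Lagrangians stay exact.

\medskip
\noindent\textbf{Convention.} \emph{In
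\ref{sub:compactification}--\ref{sub:planes} we assume $-1\in\Gamma$
and write $X=X_\Gamma$.}

\subsection{A ruled compactification}\label{sub:compactification}

\begin{lemma}\label{lem:Z}
There are a smooth projective rational surface $Z$ and a reduced
divisor $D=S+\ell_1+\dots+\ell_k$, with smooth components, such that
$Z\setminus D=X$ and:
\begin{enumerate}
\item $K_Z=-2S-\ell_1-\dots-\ell_k$;
\item there is a morphism $Z\to\PP^1$ with connected fibres, whose
general fibre $F$ is a smooth rational curve with $F\cdot D=1$;
\item there is an ample divisor $H_+-H_-$, where $H_\pm$ are effective,
$H_+$ has support $D$, and $H_-$ is supported in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blow up $\PP^2\supset\C^2$ at the origin and divide by $\pm1$. The
result is a smooth $\PP^1$-bundle $\mathbb F\to\PP^1$, with base
coordinate $z=y/x$ and fibre coordinate $w=x^{-2}$. The section at
infinity is $\{w=0\}$, and
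$$
dx\wedge dy=\frac{dz\wedge dw}{2w^2}.
$$
So this form has a double pole at infinity and no other zeros or poles.
It is invariant under $G=\Gamma/\{\pm1\}$. Let $Z$ be the minimal
resolution of $\mathbb F/G$, let $D$ be the preimage of the section at
infinity, and let $S\subset D$ be its strict transform. The ruling
descends to $Z\to\PP^1/G\cong\PP^1$. Since $G$ acts effectively on the
base, this gives (2).

Consider a point of the base with stabilizer of order $m>1$. After a
change of coordinates in $SU(2)$ the point is $z=0$, and the stabilizer
acts by $(z,w)\mapsto(\mu z,\mu w)$ with $\mu^m=1$. It has two fixed
points on the fibre.

At $w=\infty$ the weights are $(\mu,\mu^{-1})$. This gives an $A_{m-1}$
singularity, on whose minimal resolution the form has no zeros or
poles. Thus $Z\setminus D$ is a resolution of $\C^2/\Gamma$ with
trivial canonical bundle, so it is the minimal resolution $X$.

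At $w=0$ the weights are $(\mu,\mu)$. The resolution has a single
exceptional curve $\ell_i$. In the chart $(z',w')=(z^m,w/z)$ we have
$\ell_i=\{z'=0\}$ and $S=\{w'=0\}$, and the form is a constant multiple
of $dz'\wedge dw'/(z'w'^2)$. This proves (1).

For (3), note that $Z\to\PP^2/\Gamma$ is a resolution of a normal
surface, so there is an effective exceptional divisor $B$ with $-B$
relatively ample. A multiple of the line at infinity is an ample
Cartier divisor on $\PP^2/\Gamma$, and its pullback $\Lambda$ has
support $D$. For large $N$, the divisor $N\Lambda-B$ is ample and has
the required form.
\end{proof}

\subsection{Extending the symplectic form}

The next lemma uses the fact that $\re\sigma$ has type $(2,0)+(0,2)$.
Adding a semipositive $(1,1)$-form to it cannot make it degenerate.

\begin{lemma}\label{lem:form}
For any compact set $L\subset X$ there are a symplectic form $\Omega$
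and a K\"ahler form $\kappa$ on $Z$ such that:
\begin{enumerate}
\item $\Omega|_X=d\lambda$, where near $L$ the form $\lambda$ is a
positive constant multiple of $\theta$;
\item $\Omega=\kappa$ near $D$;
\item $\Omega(V,IV)\geq0$ for all tangent vectors $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\mathcal O(H_+-H_-)$ a positively curved Hermitian metric, and
let $\psi$ be minus the logarithm of the norm of its canonical
meromorphic section. Then $dd^c\psi$ extends to a K\"ahler form
$\kappa$ on $Z$. The function $\psi$ tends to $+\infty$ along $D$ and
to $-\infty$ along $H_-$. Setting $\psi=-\infty$ on $H_-$, its sublevel
sets are compact subsets of $X$.

Choose $c$ with $L\subset\{\psi<c\}$. Choose a smooth convex function
$\chi$ with $\chi=0$ on $(-\infty,c]$ and $\chi'=1$ on $[c+1,\infty)$.
Choose a compactly supported function $\rho$ on $X$ which equals $1$
near $\{\psi\leq c+1\}$. Put
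$$
\lambda=d^c(\chi\circ\psi)+\epsilon\rho\,\theta,\qquad
\Omega=d\lambda=\beta+\epsilon\,d(\rho\,\theta),
$$
where $\beta=dd^c(\chi\circ\psi)$ is a semipositive $(1,1)$-form.

On $\{\psi\geq c+1\}$ we have $\beta=\kappa$. So $\Omega$ extends over
$D$, and it tames $I$ on this region if $\epsilon>0$ is small. On
$\{\psi\leq c+1\}$ we have $\Omega=\beta+\epsilon\re\sigma$. Comparing
types,
$$
\Omega^2=\beta^2+\epsilon^2(\re\sigma)^2>0,\qquad
\Omega(V,IV)=\beta(V,IV)\geq0 .\qedhere
$$
\end{proof}

\subsection{Planes of bounded area}\label{sub:planes}

Let $(Z,\omega)$ be a closed connected symplectic $4$-manifold and let
$J$ be any $\omega$-tame almost complex structure. We use two standard
facts \cite{McDuff,McDuffSalamon}.
\begin{itemize}
\item[(a)] Suppose $F\subset Z$ is an embedded symplectic sphere with
$F\cdot F=0$. Then for each $z\in Z$ there are simple $J$-holomorphic
spheres $C_1,\dots,C_m$, with repetitions allowed, such that $z\in C_1$
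and $\sum[C_j]=[F]$. (The one-point Gromov--Witten invariant of $[F]$
equals $1$, and Gromov compactness applies.)
\item[(b)] A simple $J$-holomorphic sphere $C$ satisfies the adjunction
inequality $C\cdot C\geq c_1(C)-2$.
\end{itemize}

\begin{proposition}\label{prop:planes}
Let $\Omega$ be as in Lemma \ref{lem:form}, and let $J$ be an
$\Omega$-compatible almost complex structure on $Z$ which equals $I$
near $D$. Then through every point of $X$ there is a proper
$J$-holomorphic map $u:\C\to X$ with $\int u^*\Omega\leq\Omega(F)$.
\end{proposition}

\begin{proof}
For small $t>0$, the form $\omega=\Omega+t\kappa$ tames both $I$ and
$J$. In particular $F$ is $\omega$-symplectic and $c_1(J)=-K_Z$. Apply
(a) at the given point of $X$. Every $C_j$ has positive $\Omega$-area,
so $\Omega(C_1)\leq\Omega(F)$. It remains to show that $C_1\cdot D=1$.
Indeed, since $J=I$ near $D$, all intersections with $D$ count
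positively, so removing the unique point of the sphere which maps to
$D$ leaves the required plane.

As $Z$ is rational, we may identify $H_2(Z;\Z)$ with
$\operatorname{Pic}(Z)$, and $\chi(\mathcal O_Z)=1$. Below, $h^0$ and
effectivity refer to the integrable structure $I$.

Let $C$ be one of the $C_j$ not contained in $D$. It meets $D$, because
$\Omega$ is exact on $X$. By Lemma \ref{lem:Z}(1),
\begin{equation}\label{eq:c1}
c_1(C)=2\,S\cdot C+\sum_i\ell_i\cdot C\;\geq\;D\cdot C\;\geq\;1 .
\end{equation}
The class $K_Z-[C]$ has negative $\omega$-area, so it is not effective.
Hence Riemann--Roch and (b) give
\begin{equation}\label{eq:RR}
h^0([C])\geq1+\tfrac12\left(C\cdot C+c_1(C)\right)\geq c_1(C)\geq1 .
\end{equation}
The other $C_j$ are components of $D$. So every $[C_j]$ is effective,
and $[F]-[C_1]$ is represented by an effective divisor $B$, possibly
zero.

If $c_1(C_1)=1$, then $C_1\cdot D=1$ by \eqref{eq:c1}. If
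$c_1(C_1)\geq2$, then by \eqref{eq:RR} the class $[C_1]$ contains two
different effective divisors. Adding $B$ to each gives two different
members of the linear system $|F|$, that is, two different fibres of
$Z\to\PP^1$. These are disjoint and both contain $B$, so $B=0$. Thus
$[C_1]=[F]$, and again $C_1\cdot D=1$.
\end{proof}

\subsection{Exact Lagrangians in ALE spaces}

\begin{theorem}\label{thm:main}
Every exact Lagrangian $L$ in $(X_\Gamma,\re\sigma)$ is a sphere.
Hence the same holds in any ALE space, for any non-zero exact
combination of its K\"ahler forms.
\end{theorem}

\begin{proof}
By \ref{sub:model}, it suffices to prove the first statement when
$-1\in\Gamma$. Since $TX|_L\cong TL\oplus TL$ and $c_1(X)=0$, we have
$w_1(L)^2=w_2(X)|_L=0$. So $L$ is not $\R\PP^2$. If $L$ is not a
sphere, it therefore carries a metric of constant curvature $0$ or
$-1$.

Take $\Omega$ and $\lambda$ from Lemma \ref{lem:form}; then $L$ is an
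exact Lagrangian for $\lambda$. Multiply $\Omega$, $\lambda$ and
$\kappa$ by a large constant, so that a Weinstein neighbourhood of $L$
in $(X,\Omega)$ contains $U=\{|p|\leq2\}$. The form $\lambda-\lambda_0$
is closed near $U$ and exact on $L$, so it is exact near $U$. After
changing $\lambda$ by an exact form, we have $\lambda|_U=\lambda_0$.

Now put $A=\Omega(F)>0$ and choose $T>4A(A+1)$. The neck
$\{e^{-T}\leq|p|\leq2\}$ and $D$ are disjoint compact sets. So there is
an $\Omega$-compatible $J$ on $Z$ which equals $J_0$ on the neck and
$I$ near $D$. Proposition \ref{prop:planes} provides a proper
$J$-holomorphic plane in $X$ which meets $L$ and has area at most $A$.
This contradicts Proposition \ref{prop:area}.
\end{proof}

\begin{corollary}
Every exact Lagrangian in the plumbing of copies of $T^*S^2$ along an
ADE Dynkin diagram is a sphere.
\end{corollary}

\begin{proof}
Let $\Gamma$ correspond to the diagram. The exceptional curves of
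$X_\Gamma$ are Lagrangian spheres for $\re\sigma$, and they meet
transversely according to the diagram. By Weinstein's neighbourhood
theorem for trees of Lagrangian spheres \cite{SmithThomas}, a simply
connected neighbourhood of the union of the zero sections in the
plumbing embeds symplectically in $X_\Gamma$. The negative Liouville
flow carries any exact Lagrangian of the plumbing to an exact
Lagrangian in this neighbourhood, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbouzaidSeidel} M. Abouzaid and P. Seidel, \emph{An open
string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010),
627--718.

\bibitem{EGH} Y. Eliashberg, A. Givental and H. Hofer,
\emph{Introduction to symplectic field theory}, Geom. Funct. Anal.
(2000), Special Volume, Part II, 560--673.

\bibitem{GeigesZehmisch} H. Geiges and K. Zehmisch, \emph{How to
recognise a 4-ball when you see one}, arXiv:1104.1543.

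\bibitem{Hofer} H. Hofer, \emph{Pseudoholomorphic curves in
symplectizations with applications to the Weinstein conjecture in
dimension three}, Invent. Math. 114 (1993), 515--563.

\bibitem{Keating} A. Keating, \emph{Lagrangian tori in four-dimensional
Milnor fibres}, Geom. Funct. Anal. 25 (2015), 1822--1901.

\bibitem{Kronheimer} P. B. Kronheimer, \emph{The construction of ALE
spaces as hyper-K\"ahler quotients}, J. Differential Geom. 29 (1989),
665--683.

\bibitem{Kronheimer2} P. B. Kronheimer, \emph{A Torelli-type theorem
for gravitational instantons}, J. Differential Geom. 29 (1989),
685--697.

\bibitem{LiNing} T.-J. Li and S. Ning, \emph{Symplectic log Kodaira
dimension $-\infty$, affine-ruledness and unicuspidal rational curves},
arXiv:2501.14668.

\bibitem{Li} Y. Li, \emph{Nonexistence of exact Lagrangian tori in
affine conic bundles over $\C^n$}, arXiv:2104.10050.

\bibitem{McDuff} D. McDuff, \emph{The structure of rational and ruled
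symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem{McDuffSalamon} D. McDuff and D. Salamon, \emph{$J$-holomorphic
curves and symplectic topology}, 2nd ed., AMS Colloquium Publications
52, 2012.

\bibitem{McLean} M. McLean, \emph{Symplectic invariance of uniruled
affine varieties and log Kodaira dimension}, Duke Math. J. 163 (2014),
1929--1964; arXiv:1211.2034.

\bibitem{OhtaOno} H. Ohta and K. Ono, \emph{Simple singularities and
symplectic fillings}, J. Differential Geom. 69 (2005), 1--42.

\bibitem{Ritter1} A. F. Ritter, \emph{Novikov-symplectic cohomology and
exact Lagrangian embeddings}, Geom. Topol. 13 (2009), 943--978.

\bibitem{Ritter2} A. F. Ritter, \emph{Deformations of symplectic
cohomology and exact Lagrangians in ALE spaces}, Geom. Funct. Anal. 20
(2010), 779--816; arXiv:0903.0240.

\bibitem{SeidelSolomon} P. Seidel and J. P. Solomon, \emph{Symplectic
cohomology and $q$-intersection numbers}, Geom. Funct. Anal. 22 (2012),
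443--477.

\bibitem{SmithThomas} I. Smith and R. Thomas, \emph{Symplectic
surgeries from singularities}, Turkish J. Math. 27 (2003), 231--250.

\bibitem{Viterbo} C. Viterbo, \emph{Exact Lagrange submanifolds,
periodic orbits and the cohomology of free loop spaces}, J.
Differential Geom. 47 (1997), 420--468.

\bibitem{Zhang} W. Zhang, \emph{Moduli space of $J$-holomorphic
subvarieties}, arXiv:1601.07855.

\end{thebibliography}

\end{document}
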